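\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\thit}{t_{\rm hit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{in}}
\newcommand{\outd}{\operatorname{out}}
\newcommand{\low}{\operatorname{low}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Interruptible Exact Sampling in the Mixing Time}\\[3ex]
{\sl ABSTRACT}
\end{center}

Crank and Fill showed that $N$ passively observed trajectories of an unknown $N$-state Markov chain are necessary and sufficient for interruptible exact sampling. Their algorithm can take time of order $N^N$. We give an interruptible exact algorithm that, from any $m\ge N$ trajectories, runs in expected time $O(\tmix[\log m+(m\pi_{\min})^{-1}\log N])$, and we show that neither term can be improved. When the transition graph is known, we determine exactly how many trajectories are needed, and we show that with this many the time is polynomial in $N$ and the hitting time.

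\bigskip
{\small\noindent\emph{AMS subject classifications.} Primary 60J10, 68U20; secondary 60G40, 05C05.

\noindent\emph{} }

\section{Introduction and summary}

An exact sampler watches a Markov chain for a random time $\tau$ and returns a state $S$ whose law is precisely the stationary distribution $\pi$. It is \emph{interruptible} if $S$ is independent of $\tau$, so that abandoning long runs causes no bias. In the \emph{passive} setting the sampler knows only the number $N$ of states, and has no control over the trajectories it is shown.

Crank and Fill~\cite{CF} proved that interruptible exact sampling is possible in this setting with $N$ independent trajectories, and impossible with fewer. Their algorithm was offered as an existence proof. It waits for all the trajectories to be in state $1$ at once, and so takes time of order at least $N^N$ even when every transition probability is $1/N$. We ask how long interruptible sampling really has to take. The main answer is this:
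\begin{center}
\emph{Given enough trajectories, an unknown chain can be sampled exactly and interruptibly in its mixing time, up to a logarithmic factor.}
\end{center}
Here ``enough'' means of order $1/\pi_{\min}$. If $\pi$ is within a constant factor of uniform, the least possible number $N$ is already enough. Write $\tmix$ for the mixing time and $\thit$ for the maximal mean hitting time; our algorithms are told neither. The results are as follows.

\begin{enumerate}
\item (positive:) For every $m\ge N$, Algorithm~\ref{A:main} uses $m$ trajectories to produce an interruptible exact sample from the tree distribution, and hence from $\pi$, in expected time
\begin{equation}\label{headline}
O\Bigl(\tmix\Bigl[\log m+\frac{\log N}{m\,\pi_{\min}}\Bigr]\Bigr).
\end{equation}
With $m=N$ this is $O(\log N)$ for random walk on the complete graph and $O(\log^2N)$ on a regular expander. A sharper bound, which also covers periodic chains, is always $O(\thit\log N)$ when $m=N$. (See Theorem~\ref{T:main}.)

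\item (positive:) Suppose the chain is known to move only along the arcs of a digraph $G$, or to stay put. Let $\kappa(v)$ be the number of sink strong components of $G-v$. Then
\begin{equation}\label{mG}
m(G):=\sum_v\,[2-\kappa(v)]
\end{equation}
trajectories suffice, and the expected time is $O(N\thit)$. (See Theorem~\ref{T:graph}.)

\item (negative:) With fewer than $m(G)$ trajectories, interruptible exact sampling of such chains is impossible. (See Theorem~\ref{T:few}.) For a connected undirected graph with $\beta$ blocks, $m(G)=N-\beta+1$.

\item (negative:) Neither term of \eqref{headline} can be improved, even if interruptibility is given up. Moreover, on \emph{every} chain an interruptible algorithm needs time at least $N/(4m\Phi)$ from some start, where $\Phi$ is the bottleneck ratio. (See Theorems~\ref{T:worst} and~\ref{T:every}.)
\end{enumerate}

\section{Background}

Asmussen, Glynn, and Thorisson~\cite{AGT} showed that an unknown chain can be sampled exactly when $N$ is known. Lov\'asz and Winkler~\cite{LW} did so in time polynomial in $\thit$. Propp and Wilson~\cite{PW} reduced the passive running time to the order of the cover time. These algorithms use one trajectory and so, by~\cite{CF}, cannot be interruptible in the sense introduced by Fill~\cite{Fill}. In the \emph{active} setting, where one may request a transition from any state, Wilson's cycle popping~\cite{Wilson,PW} is interruptible and runs in the mean hitting time. All of these times are at least of order $N$. Benjamini and Morris~\cite{BM} use about $\sqrt N$ runs, each about as long as the mixing time, when $\pi$ is uniform, but their samples are approximate. We know of no earlier efficient interruptible algorithm for general chains in the passive setting.

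We take cycle popping with killing from~\cite{Wilson,PW}. One cannot simply store the observed transitions and pop cycles among them, because the time at which enough transitions have arrived depends on the tree that is output. We let a trajectory advance along a transition only after that transition has been popped. Popping a cycle then permutes the trajectories, and the time used depends on the popped cycles alone. The speed comes from showing that this work is shared almost evenly among the trajectories.

Before popping can begin, there must be a trajectory at every state. For this we use the internal DLA process of Diaconis and Fulton~\cite{DF}. Rivera, Sauerwald, Stauffer, and Sylvester~\cite{RSSS} showed that the longest walk in that process has length $O(\thit\log N)$, and length of order $N$ even on the complete graph. We shorten it by having the particles run in relay; exchanging pieces of trajectories is used in~\cite{RSSS} as a coupling. Section~\ref{S:graph} uses a least action argument of the kind standard for abelian networks~\cite{DF,BL}. Our negative results about interruptibility start from the polynomial identity and the transition-balance idea of~\cite{CF}.

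\section{Preliminaries}

\subsection{The tree distribution}

Throughout, $\PP=(p_{uv})$ is an irreducible transition matrix on $[N]=\{1,\dots,N\}$, with $N\ge2$. A \emph{tree} is a spanning arborescence with arcs directed toward its root. Its weight $w(T)$ is the product of $p_{uv}$ over its arcs. Let $w_v$ be the total weight of the trees rooted at $v$, and let $w=\sum_vw_v$. The \emph{tree distribution} gives $T$ probability $w(T)/w$. By the Markov chain tree theorem (see~\cite{LW}), $\pi_v=w_v/w$. Thus the root of a random tree is a sample from $\pi$.

\subsection{The passive case; pebbles and rounds}

We use the model of~\cite{CF}. There are $m$ synchronized trajectories of $\PP$, independent given their initial states. An algorithm, which may use external randomness, watches them up to a stopping time $\tau$ with $P(\tau<\infty)>0$ and then outputs $S$. It is \emph{exact} if $S$ has the target law given $\tau<\infty$, and \emph{interruptible} if this holds given $\tau\le t$, for every $t$ with $P(\tau\le t)>0$. It is \emph{terminating} if $\tau<\infty$ almost surely. These properties must hold for all $\PP$ and all initial states.

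Our algorithms work in \emph{rounds}. A round records a segment of prescribed length from each trajectory, and then either outputs a tree or fails. To process the record we put a \emph{pebble} at the start of each segment. Moving a pebble means advancing it one step along its own segment. Which pebble's next step to examine will always be decided from the steps already examined and external randomness. By the Markov property, a newly examined step from $u$ then has law $\PP(u,\cdot)$ given everything examined before.

\begin{lemma}\label{L:rounds}
Suppose that round $k=0,1,\dots$ has length $2^k\ell$. Suppose that, given the past, it outputs each tree $T$ with probability $\gamma w(T)$, where $\gamma$ does not depend on $T$, and that it fails with probability at most $1/3$ if $2^k\ge s_0$, where $s_0\ge1$. Then stopping at the end of the first successful round is a terminating algorithm for interruptible exact tree-sampling, and $E\tau=O(s_0\ell)$.
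\end{lemma}

\begin{proof}
Average over the past, on the event that the earlier rounds failed. This shows that $P(\tau=t,\,S=T)$ is $w(T)$ times a factor free of $T$. The time bound follows from $\sum_j(2/3)^j<\infty$.
\end{proof}

\subsection{Mixing and hitting times}

For nonempty $A\subseteq[N]$, let $T_A\ge0$ be the hitting time of $A$. Put
$$
h(A):=\max_xE_xT_A,\qquad \thit:=\max_vh(\{v\}),\qquad \Lambda:=\max_A|A|\,h(A).
$$
Let $g_A$ solve $(I-\PP)g_A={\bf 1}_A-\pi(A)$, and put
$$
t_*:=\max_{A,x,y}\,[g_A(x)-g_A(y)].
$$
This measure of mixing is insensitive to periodicity; see~\cite{ALW} for parameters of this type. As usual, $\tmix$ is the first time at which the total variation distance to $\pi$ is at most $1/4$ from every start.

\begin{lemma}\label{L:mix}
For all $A,x,u$, all integers $s\ge1$, and all $0<\eps<1$:
\begin{enumerate}
\item[\rm(a)] $\pi(A)h(A)\le t_*$;
\item[\rm(b)] $s^{-1}\sum_{t<s}\PP^t(x,A)\le\pi(A)+t_*/s$;
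\item[\rm(c)] $\sum_{t\ge0}(1-\eps)^t\PP^t(u,u)\le\pi_u/\eps+t_*$;
\item[\rm(d)] $1/2\le t_*\le\min\{\thit,2\tmix\}$ and $\Lambda\le\min\{N\thit,\,t_*/\pi_{\min}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any randomized stopping time $\sigma$ of finite mean, optional stopping gives
$$
E_x\sum_{t<\sigma}[{\bf 1}_A(X_t)-\pi(A)]=g_A(x)-E_xg_A(X_\sigma).
$$
Taking $\sigma=T_A$, $\sigma=s$, and $\sigma$ geometric proves (a), (b), and (c). Taking $\sigma=T_{\{y\}}$ gives $t_*\le\thit$. For an aperiodic chain, $g_A(x)-g_A(y)=\sum_t[\PP^t(x,A)-\PP^t(y,A)]$, and the $t$th term is at most $2^{-\lfloor t/\tmix\rfloor}$. Hence $t_*\le2\tmix$. Part (a), applied to the complement of a state of least mass, gives $t_*\ge1/2$. The bounds on $\Lambda$ follow from $h(A)\le\thit$ and from (a).
\end{proof}

\subsection{Cycle popping}\label{S:pop}

Give each state $u$ an infinite stack of independent \emph{cards}. A card at $u$ shows an arc $u\to v$, with $v\sim\PP(u,\cdot)$, and is independently \emph{marked} with probability $\eps$. If some unmarked top cards form a cycle (possibly a loop), we may \emph{pop} the cycle, that is, discard those cards. Wilson's theorem~\cite{Wilson,PW}, with marked cards read as arcs to an extra root, says that popping almost surely terminates and that the same cycles of cards are popped whatever the order.

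Call the discarded initial segments of the stacks the \emph{heap} $H$, and let $|H|$ be its number of cards. At the end at least one top card is marked. If exactly one is, the others form a tree rooted at its state, and we say that this tree \emph{remains}. Let $H_0$ be any possible heap. By Wilson's theorem, the event that $H=H_0$ and $T$ remains is just the event that the stacks begin with $H_0$, followed by the cards of $T$ and a marked card at its root. Thus
\begin{equation}\label{heap}
P(H=H_0,\ T\text{ remains})=q(H_0)\,\eps(1-\eps)^{N-1}w(T),
\end{equation}
where $q(H_0)$ is the probability that the stacks begin with $H_0$.

One permissible order begins with the \emph{walk from $u$}. Follow the top cards from $u$, popping each cycle as soon as it closes, until a marked card is met. Every step uses a new card, so this is the chain $\PP$ killed with probability $\eps$ at each step. We shall use two properties of the walk. Whenever it returns to $u$, every card examined so far has been popped. When it is killed, the top card at $u$ is marked or leads along top cards to a marked one, and so will never be popped. The computation in the next lemma is standard; compare~\cite{PW,Marchal}.

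\begin{lemma}\label{L:heap}
We have $E|H|\le\eps^{-1}+Nt_*$, and the probability that no tree remains is at most $\eps Nt_*$.
\end{lemma}

\begin{proof}
Let $a_u$ be the left side of Lemma~\ref{L:mix}(c), so that $\sum_ua_u\le\eps^{-1}+Nt_*$. The walk from $u$ shows that the expected number of cards popped at $u$ is $a_u-1$. It also shows that the final top card at $u$ is marked with probability $\eps a_u$. The number of marked top cards is therefore at least $1$ and has mean at most $1+\eps Nt_*$.
\end{proof}

\section{An algorithm for interruptible exact sampling in the mixing time}

In this section $m\ge N$ and $s$ is a positive integer. We put $b:=\lceil\log_2m\rceil+4$, so that $m2^{-b}\le1/16$.

\subsection{The algorithm in a restricted setting}

We begin under the following assumption, which Section~\ref{S:general} will remove.
$$
\text{{\bf Assumption A:}\ \ every state $u$ holds $\eta(u)\ge1$ of the $m$ pebbles.}
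$$
Give $u$ a set of $\eta(u)$ \emph{slots}, with one pebble in each. Give every card at $u$ an independent \emph{label}, uniform over these slots. The \emph{labeled slot} of $u$ is the one named by its top card.

\begin{algorithm}[{\sc Pop}$(s)$, under Assumption A]\label{A:pop}
Set $\eps=1/(ms)$ and repeat the following steps.
\begin{enumerate}
\item At each state whose top card is not yet known, draw the card's mark and label. Take as its arc the next step of the pebble in the labeled slot, without moving that pebble.
\item If the unmarked top cards contain no cycle, stop. Return the tree that remains, or fail if there is none.
\item Pop one cycle. For each of its arcs $u\to v$, move the pebble in the labeled slot of $u$ to the labeled slot of $v$.
\item If some pebble has now been moved $6sb$ times, fail.
\end{enumerate}
\end{algorithm}

Step~3 leaves one pebble in each slot. A pebble whose next step has been examined stays where it is until the corresponding card is popped, and then it takes that step. Hence no step is used for two cards, and the cards have the law described in Section~\ref{S:pop}. At most $6sb$ steps of each trajectory are examined.

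\begin{proposition}\label{P:pop}
{\rm(a)} {\sc Pop}$(s)$ returns $T$ with probability $\gamma w(T)$, where $\gamma$ does not depend on $T$.

{\rm(b)} Suppose that $s\ge16t_*$, and that $h(A)\le s/2$ for every $A$ with $\eta(A)\ge m/2$. Then {\sc Pop}$(s)$ fails with probability at most $1/8$.
\end{proposition}

\begin{proof}
Consider the process with step~4 omitted, and regard the labels as part of the heap. Two cycles that share a state are always popped in the same order, and disjoint cycles move different pebbles. So the path of each pebble is determined by $H$. In particular, so is the event that step~4 causes failure. Summing \eqref{heap} over the heaps for which it does not proves (a).

For (b), we first show that the path of any one pebble is a killed Markov chain, with a kernel $K\le\PP$ that is the same for all pebbles. We may choose the order of popping to suit this pebble. Suppose it is in slot $i$ of $u$, and that no top card has been examined. Run the walk from $u$. At each return to $u$, the pebble moves if and only if the card just popped at $u$ has label $i$. If the walk is killed before this happens, the pebble never moves again. Let $\rho_u$ be the probability that the walk returns to $u$. The pebble's next move is then to $v$ with probability
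\begin{align*}
K(u,v)&=\sum_{j\ge0}\Bigl[\rho_u\Bigl(1-\frac1{\eta(u)}\Bigr)\Bigr]^j\frac1{\eta(u)}\,(1-\eps)\,p_{uv}\,E_v\bigl[(1-\eps)^{T_{\{u\}}}\bigr]\\
&\le p_{uv},
\end{align*}
which does not depend on $i$. At the moment of that move all examined cards have been popped. So we may begin again with the walk from $v$, and the claim follows.

Let $\ell(u)$ be the expected number of moves of a pebble that starts at $u$. Each popped card moves one pebble, so Lemma~\ref{L:heap} gives
$$
\sum_u\eta(u)\ell(u)=E|H|\le m(s+t_*).
$$
Hence the set $A:=\{u:\ell(u)\le2(s+t_*)\}$ has $\eta(A)\ge m/2$. Because $K\le\PP$, a pebble makes at most $h(A)\le s/2$ moves on average before it dies or reaches $A$. Therefore, for \emph{every} $u$,
$$
\ell(u)\le s/2+2(s+t_*)\le3s.
$$
By Markov's inequality and the Markov property, a given pebble makes $6sb$ moves with probability at most $2^{-b}$. So step~4 causes failure with probability at most $1/16$. By Lemma~\ref{L:heap}, the probability that no tree remains is at most $t_*/s\le1/16$.
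\end{proof}

\subsection{The algorithm in the general setting}\label{S:general}

To arrange Assumption~A we send surplus pebbles, one at a time, in search of the empty states. The last searches are too long for a single pebble, so they are run as relays.

\begin{algorithm}[{\sc Relay}$(s)$]\label{A:relay}
If $k$ states are empty, choose $k$ pebbles as \emph{starters}, leaving a non-starter at every nonempty state. (This is possible because $m\ge N$.) Call a pebble \emph{tired} once it has made $sb$ moves in this procedure. Call it \emph{available} if it is not running, not tired, and not a starter still awaiting its turn. For each starter in turn, do the following.
\begin{enumerate}
\item Make the starter the \emph{runner}.
\item Move the runner until it reaches an empty state, and leave it there. However, whenever the runner is tired and is at a state holding an available pebble, leave it there and make that pebble the runner.
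\end{enumerate}
Fail if some pebble is required to make more than $2sb$ moves.
\end{algorithm}

A change of runner does not alter the number of pebbles resting at any state. So Assumption~A holds when {\sc Relay}$(s)$ succeeds.

\begin{algorithm}[Interruptible tree-sampling from $m\ge N$ trajectories]\label{A:main}
For $s=1,2,4,\dots$, perform the following round.
\begin{enumerate}
\item Record the next $9sb$ steps of every trajectory.
\item Move each pebble an independent uniform number of steps in $\{0,\dots,s-1\}$.
\item Run {\sc Relay}$(s)$ and, if it succeeds, {\sc Pop}$(s)$.
\item If {\sc Pop}$(s)$ returned a tree, output it and stop.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{T:main}
Algorithm~\ref{A:main} is a terminating algorithm for interruptible exact tree-sampling. There is an absolute constant $C$ such that, for all $m\ge N$, all irreducible $\PP$, and all initial states,
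$$
E\tau\le C\Bigl(t_*\log m+\frac{\Lambda}{m}\log N\Bigr).
$$
In particular, $E\tau$ satisfies \eqref{headline}, and $E\tau=O(\thit\log N)$ when $m=N$.
\end{theorem}

\begin{proof}
A round examines at most $s+2sb+6sb\le9sb$ steps of each trajectory. By Proposition~\ref{P:pop}(a), applied conditionally on everything preceding {\sc Pop}$(s)$, it outputs $T$ with probability proportional to $w(T)$. We shall show that it fails with probability at most $5/16$ whenever
\begin{equation}\label{slarge}
s\ge C_0\Bigl(t_*+\frac{\Lambda\log N}{mb}\Bigr),
\end{equation}
where $C_0$ is a large absolute constant. Lemmas~\ref{L:rounds} and~\ref{L:mix}(d) then give all the assertions.

\emph{The scattering step.} Let $\eta_0$ be the configuration of pebbles after step~2, and let $\delta=2^{-25}$. Suppose $\pi(A)\le\delta$. By Lemma~\ref{L:mix}(b) and \eqref{slarge}, the pebbles land in $A$ independently, each with probability at most $2\delta$. So
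$$
P(\eta_0(A)\ge m/4)\le2^m(2\delta)^{m/4}=2^{-5m}.
$$
There are at most $2^m$ sets $A$. Hence, with probability at least $15/16$, every $A$ with $\eta_0(A)\ge m/4$ has $\pi(A)>\delta$, and so $h(A)\le t_*/\delta\le s/2$.

If instead $|A|\ge m/4$, then $m\le4N$ and $b=O(\log N)$. So $h(A)\le4\Lambda/m\le s/2$ by \eqref{slarge}. Thus, with probability at least $15/16$,
\begin{equation}\label{spread}
h(A)\le s/2\qquad\text{whenever}\qquad\eta_0(A)+|A|\ge m/2.
\end{equation}
Assume \eqref{spread} from now on.

\emph{The relay.} Consider {\sc Relay}$(s)$ without its failure rule. Within one search, the successive runners together trace out a path of the chain $\PP$. A search made while $j$ states are empty thus takes at most $\Lambda/j$ moves on average. So the total number $D$ of moves has $ED\le\Lambda(1+\log N)$. At most $D/(sb)$ pebbles become tired. By \eqref{slarge} and Markov's inequality, this number exceeds $m/2$ with probability at most $1/16$.

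Consider the moment at which a runner becomes tired, and suppose that at most $m/2$ pebbles, including this one, are tired. Let $A$ consist of the empty states and the states holding available pebbles. If $j$ states are empty, then $j-1$ starters are waiting, so at least $m/2-j+1$ pebbles are available. At no time do more than $\eta_0(v)+1$ pebbles rest at a state $v$. Counting the $j$ empty states too, we get $\eta_0(A)+|A|\ge m/2$. Hence $h(A)\le s/2$ by \eqref{spread}.

The set $A$ stays fixed while this pebble runs. The pebble stops on reaching $A$ and is not moved again during the relay. So it makes more than $sb$ further moves with probability at most $2^{-b}$. Summing over the pebbles, we find that {\sc Relay}$(s)$ fails with probability at most $1/16+1/16$.

\emph{The popping step.} After a successful relay, the configuration $\eta$ satisfies $\eta(A)\le\eta_0(A)+|A|$ for all $A$. By \eqref{spread}, Proposition~\ref{P:pop}(b) applies. The total failure probability is therefore at most $1/16+1/8+1/8=5/16$.
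\end{proof}

\section{An algorithm for chains with a known transition graph}\label{S:graph}

Let $G$ be a strongly connected loopless digraph on $[N]$. Say that $\PP$ is \emph{supported on} $G$ if it is irreducible and $p_{uv}=0$ whenever $u\ne v$ and $u\to v$ is not an arc of $G$. The holding probabilities $p_{uu}$ are unrestricted.

Recall that $\kappa(v)\ge1$ counts the strong components of $G-v$ that no arc of $G-v$ leaves. If $G$ is undirected (that is, symmetric), $\kappa(v)$ is the number of blocks containing $v$. Then $\sum_v[\kappa(v)-1]$ is one less than the number $\beta$ of blocks, and \eqref{mG} becomes $m(G)=N-\beta+1$.

In this section $m=m(G)$. We shall run an $N$-particle process using only $m$ pebbles.

\subsection{A process with $N$ tokens}

Put a \emph{token} at the initial position of each pebble, and $\kappa(v)-1$ more tokens at each state $v$. By \eqref{mG} there are $N$ tokens in all. Take stacks of cards as in Section~\ref{S:pop}, with $\eps=1/s$.

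A \emph{prefix} $c$ is a choice of a finite initial segment of each stack. Let $\eta_c$ be the configuration obtained by transferring one token along the arc of every card in $c$. Call $u$ \emph{occupied} if $\eta_c(u)\ge1$. Starting from the empty prefix, we allow two kinds of \emph{legal move}:
\begin{enumerate}
\item[(i)] if $\eta_c(u)\ge2$, add the top card at $u$ to $c$, whether or not it is marked;
\item[(ii)] if some unmarked top cards form a cycle of occupied states, add them to $c$.
\end{enumerate}
An occupied state stays occupied. Call a prefix \emph{final} if it gives one token at each state and the unmarked cards just beyond it contain no cycle. A sequence of legal moves can be continued unless its prefix is final.

\begin{lemma}\label{L:least}
Legal moves never go beyond a final prefix. Hence every sequence of legal moves that reaches a final prefix reaches the same one.
\end{lemma}

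\begin{proof}
Suppose that $c$ is contained in a final prefix $c^*$. Let $U$ be the set of states at which $c^*$ is strictly longer. Among the cards of $c^*\setminus c$, the number leaving $u$ equals $\eta_c(u)-1$ plus the number entering $u$. So $\eta_c(u)\ge2$ implies $u\in U$, which settles move~(i).

A cycle as in (ii) meets $U$, since it does not survive beyond $c^*$. If one of its states is in $U$, then a card of $c^*\setminus c$ enters the next state. That state is occupied, so it too is in $U$. Thus the whole cycle lies in $U$.
\end{proof}

Say that the stacks are \emph{good for $T$} if the final prefix $c^*$ has at most $8s$ cards, none of them marked, and $T$ remains.

\begin{lemma}\label{L:good}
The stacks are good for $T$ with probability $\gamma w(T)$, where $\gamma$ does not depend on $T$. If $s\ge16N\thit$, they are good for some tree with probability at least $2/3$.
\end{lemma}

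\begin{proof}
Use moves (i) first, following one surplus token at a time until it reaches an unoccupied state. This uses $D$ cards, where $ED\le N\thit$, and leaves the other cards unexamined. The rest of the process is the cycle popping of Section~\ref{S:pop}. So the first assertion follows from \eqref{heap}.

Now let $s\ge16N\thit$. One of the first $D$ cards is marked with probability at most $\eps ED\le1/16$. By Lemmas~\ref{L:mix}(d) and~\ref{L:heap}, no tree remains with probability at most $1/16$, and $E|c^*|\le s+2N\thit\le9s/8$. The three ways of failing to be good thus have total probability at most $1/16+1/16+9/64<1/3$.
\end{proof}

\subsection{Running the process with $m(G)$ pebbles}

Now a pebble is moved as soon as it supplies a card. We write $R$ for the set of states whose current top card has been read.

\begin{algorithm}[Interruptible tree-sampling on $G$]\label{A:graph}
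For $s=N,2N,4N,\dots$, record the next $9s$ steps of every trajectory, place the tokens, and let $c$ and $R$ be empty. Then repeatedly carry out the first applicable instruction below.
\begin{enumerate}
\item If some legal move uses only top cards of states in $R$, make it and remove those states from $R$.
\item If some pebble is at an occupied state $u\notin R$, move it one step. Take this step, with a freshly drawn mark, as the top card at $u$, and add $u$ to $R$.
\item End the round. If $R=[N]$ and the stacks are good for a tree $T$, output $T$ and stop.
\end{enumerate}
The round fails at once if a second marked card is read, or if more than $9s$ cards are called for.
\end{algorithm}

\begin{theorem}\label{T:graph}
For chains supported on $G$, Algorithm~\ref{A:graph} is a terminating algorithm for interruptible exact tree-sampling. It uses $m(G)$ trajectories, and $E\tau=O(N\thit)$.
\end{theorem}

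\begin{proof}
The main point is that the pebbles cannot get stuck. We claim that if instruction~3 is reached, then $R=[N]$ and $c$ is final.

All states of $R$ are occupied. Let $W$ be the set of occupied states outside $R$, and $Z$ the set of unoccupied states. Since instruction~1 does not apply, $\eta_c=1$ on $R$ and the unmarked top cards of $R$ contain no cycle. As there are $N$ tokens,
\begin{equation}\label{tokens}
\sum_{u\in W}[\eta_c(u)-1]=|Z|.
\end{equation}
If $W$ is empty then so is $Z$, and the claim holds.

Suppose then that $W$ is nonempty. Let $\ind_R(u)$ be the number of top cards of $R$ that point to $u$. The pebbles have moved along the cards of $c$ and the top cards of $R$. So the number of pebbles at $u\in W$ is
$$
\eta_c(u)-[\kappa(u)-1]+\ind_R(u).
$$
This number is zero, since instruction~2 does not apply. Write $\ind_R(W)=\sum_{u\in W}\ind_R(u)$, and similarly for other degrees. Summing over $W$ and using \eqref{tokens} gives
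\begin{equation}\label{stuck}
\sum_{u\in W}[\kappa(u)-2]=\ind_R(W)+|Z|.
\end{equation}

At most one marked card has been read. So the unmarked top cards of $R$ form a spanning forest of $G$ with at most $|W|+|Z|+1$ roots, and every state of $W$ is a root. By Lemma~\ref{L:forest} in the Appendix, $G$ has a tree $T'$ rooted in $W$ with
$$
\ind_{T'}(W)\le\ind_R(W)+|W|+|Z|.
$$
Also $\outd_{T'}(W)=|W|-1$. Lemma~\ref{L:degree} now gives
$$
2+\sum_{u\in W}[\kappa(u)-2]\le\ind_{T'}(W)-\outd_{T'}(W)\le\ind_R(W)+|Z|+1.
$$
This contradicts \eqref{stuck} and proves the claim.

The cards read have the same law as if they came from the stacks of Section~\ref{S:pop}. By Lemma~\ref{L:least}, each of them belongs to $c^*$ or lies just beyond it. If the stacks are good for $T$, then at most $8s+N\le9s$ cards are read and at most one of them is marked. The round therefore reaches instruction~3, where it knows $c^*$ and all the top cards, and it outputs $T$. So the round outputs $T$ precisely when the stacks are good for $T$. Lemmas~\ref{L:good} and~\ref{L:rounds} complete the proof.
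\end{proof}

\section{Impossibility results (I): too few trajectories}

\begin{theorem}\label{T:few}
No algorithm using fewer than $m(G)$ trajectories samples interruptibly and exactly from the stationary distribution of every chain supported on $G$. This remains true if the initial states are fixed in advance.
\end{theorem}

We first prove a lemma, which will be used again in Section~\ref{S:time}. Fix an interruptible exact algorithm, and fix initial states with $x(v)$ trajectories starting at $v$. Fix also a time $t$ by which the algorithm can stop. A \emph{record} is an $m$-tuple of $t$-step paths from these initial states, using loops and arcs of $G$.

Take the probabilities $p_{uv}$ of the arcs of $G$ as variables, and set $p_{uu}=1-\sum_{v\ne u}p_{uv}$. Then
$$
F:=P(\tau\le t)=\sum_\xi\phi(\xi)\prod_{u,v}p_{uv}^{\,n_{uv}(\xi)}
$$
is a nonzero polynomial. Here $\xi$ runs over records, $n_{uv}(\xi)$ counts its transitions from $u$ to $v$, and $\phi(\xi)\ge0$ is the probability of stopping by time $t$ given $\xi$.

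A monomial may be viewed as a multiset of arcs. Let $d_v$ of a monomial be its number of arcs leaving $v$ minus its number entering $v$. Let $d_v$ of a nonzero polynomial be the maximum of $d_v$ over its monomials. Given positive costs on the arcs, let $\low(f)$ be the sum of the terms of least total cost in $f$. Since a polynomial ring has no zero divisors,
$$
d_v(fg)=d_v(f)+d_v(g),\qquad\low(fg)=\low(f)\low(g).
$$

\begin{lemma}\label{L:poly}
We have $F=gw$ for a polynomial $g$. For any positive costs, the monomials of $\low(F)$ are those given by the non-loop transitions of the cheapest records with $\phi>0$. Every monomial $\mu$ of $\low(g)$ satisfies
\begin{equation}\label{balance}
d_v(\mu)\le x(v)-d_v(\low(w)),\qquad v\in[N].
\end{equation}
\end{lemma}

\begin{proof}
Let $F_r:=P(\tau\le t,\,S=r)$, which is also a polynomial. Interruptibility and the tree theorem give $F_rw=Fw_r$ on an open set, and hence identically. Any irreducible factor of $w$ involves some variable $p_{ru}$. The nonzero polynomial $w_r$ does not involve this variable, so the factor does not divide $w_r$. It must then divide $F$ at least as many times as it divides $w$. Thus $w$ divides $F$.

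The second assertion holds because $\low(p_{uu})=1$ and the coefficients $\phi(\xi)$ are nonnegative. In any record, departures from $v$ exceed arrivals at $v$ by at most $x(v)$. Hence
$$
x(v)\ge d_v(\low(F))=d_v(\low(g))+d_v(\low(w)),
$$
which gives \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:few}]
Give every arc cost $1$, so that $\low(w)=w$. By Lemma~\ref{L:degree}, $d_v(w)=2-\kappa(v)$. Every monomial $\mu$ has $\sum_vd_v(\mu)=0$. Summing \eqref{balance} over $v$ therefore gives $0\le m-m(G)$.
\end{proof}

\begin{remark}
The complete digraph has $m(G)=N$, which recovers the main negative result of~\cite{CF}. But $m(G)=N$ also for a directed cycle, and for every $2$-connected undirected graph. For such graphs, knowing $G$ does not save a single trajectory.
\end{remark}

\section{Impossibility results (II): too little time}\label{S:time}

We return to algorithms that must work for all irreducible chains on $[N]$. The first result shows that both terms of \eqref{headline} are needed. It rests on the known observation that an exact algorithm must see essentially every state; compare~\cite{AGT,PW}.

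\begin{theorem}\label{T:worst}
Consider any exact algorithm, interruptible or not, with all $m$ trajectories starting at state $1$.
\begin{enumerate}
\item[\rm(a)] For all $N\ge3$, $a\ge1$, and $0<q\le1/N$, there is a chain with $\tmix$ of order $a$ and $\pi_{\min}=q$ for which
$$
E\tau\ge\frac{a}{mq}\sum_{j=2}^{N-1}\frac1j.
$$
\item[\rm(b)] For $m=2^N$ there is a chain with $\tmix\le2$ and $m\pi_{\min}=2$ for which $\tau\ge\log_2m-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algorithm cannot stop while two states are unvisited. Otherwise, with positive probability it would output some $u$ without having visited some $v\ne u$. Increasing $p_{vv}$ toward $1$, and scaling down the rest of row $v$, leaves this probability unchanged. But it sends $\pi_u$ to $0$, contradicting exactness.

For (a), let $\pi=(1-(N-1)q,q,\dots,q)$. At each step let the chain jump to a sample from $\pi$ with probability $1/a$, and otherwise stay put. List the steps of all the trajectories in order of time. While $j$ states are unvisited, each step finds one of them with probability $jq/a$. Hence $mE\tau\ge\sum_{j=2}^{N-1}a/(jq)$.

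For (b), let the chain go from $i$ to $1$ or to $\min\{i+1,N\}$, each with probability $1/2$. Two copies can be coupled with probability $1/2$ at each step, so $\tmix\le2$. Also $\pi_{\min}=2^{1-N}$. States $N-1$ and $N$ are both unvisited before time $N-2$.
\end{proof}

The second result holds for each individual chain, and here interruptibility is used. For $\emptyset\ne A\subsetneq[N]$, put
$$
Q(A):=\sum_{u\in A,\,v\notin A}\pi_up_{uv},\qquad\Phi:=\min_A\frac{Q(A)}{\min\{\pi(A),\pi(A^c)\}}.
$$

\begin{theorem}\label{T:every}
If all trajectories start in $A$, an interruptible exact algorithm cannot stop before it has seen $|A^c|$ transitions from $A$ to $A^c$. Consequently, for every irreducible $\PP$ there are initial states from which
$$
E\tau\ge\frac{N}{4m\Phi}.
$$
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:poly} to the complete digraph. Give cost $mt+2$ to the \emph{crossings}, meaning the arcs from $A$ to $A^c$, and cost $1$ to all other arcs. The cheapest records with $\phi>0$ then have the fewest crossings among all records with $\phi>0$.

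A star rooted in $A$ has no crossing, so it appears in $\low(w)$. Thus $d_v(\low(w))=1$ for $v\in A^c$. By \eqref{balance}, each monomial $\mu$ of $\low(g)$ has $d_v(\mu)\le-1$ for all $v\in A^c$, and so contains at least $|A^c|$ crossings. The same is then true of each monomial of $\low(F)=\low(g)\low(w)$. This proves the first assertion.

Now choose $A$ attaining $\Phi$. Since $Q(A)=Q(A^c)$, we may assume that $|A^c|\ge N/2$. Start the trajectories independently from $\pi$ conditioned on $A$. The law of each is at all times bounded by $\pi/\pi(A)$. So the expected number of crossings by time $t$ is at most $mtQ(A)/\pi(A)\le mt\Phi$. Hence $P(\tau\le t)\le2mt\Phi/N$, and summing $P(\tau>t)$ over $t\ge0$ gives $E\tau\ge N/(4m\Phi)$. Some choice of initial states is at least as slow as this average.
\end{proof}

\begin{remark}
Suppose that $\pi$ is uniform and $m=N$. For every such chain, the best expected time of an interruptible algorithm, from the worst start, lies between $1/(4\Phi)$ and $O(\tmix\log N)$. Theorem~\ref{T:worst}(a) shows that the upper bound is attained by some chains. We do not know the correct order for every individual chain.
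\end{remark}

\appendix
\section{Appendix: Arborescences}

Here we prove the two facts about trees that were used in Theorems~\ref{T:graph} and~\ref{T:few}. Throughout, $G$ is strongly connected, and $\ind_T$ and $\outd_T$ denote in-degree and out-degree in $T$.

\begin{lemma}\label{L:degree}
For every tree $T$ of $G$ and every state $v$,
$$
\ind_T(v)-\outd_T(v)\ge\kappa(v)-2+2\cdot{\bf 1}\{v\text{ is the root of }T\}.
$$
For each $v$, some tree has $\ind_T(v)-\outd_T(v)=\kappa(v)-2$.
\end{lemma}

\begin{proof}
Call the sink strong components of $G-v$ simply \emph{sinks}. The tree must leave each sink that does not contain the root, and it can do so only by an arc into $v$. So $\ind_T(v)\ge\kappa(v)$ if $v$ is the root, and $\ind_T(v)\ge\kappa(v)-1$ otherwise. This gives the inequality.

For equality, choose an arc $v\to u$, and a simple path in $G-v$ from $u$ to a state $r$ in some sink. In every other sink choose a state with an arc into $v$. Each state of $G-v$ can reach $r$ or a chosen state within $G-v$. So the path extends to a spanning forest of $G-v$ whose roots are $r$ and the chosen states. Adding the $\kappa(v)-1$ arcs into $v$ and the arc $v\to u$ gives the required tree.
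\end{proof}

\begin{lemma}\label{L:forest}
Let $\mathcal F$ be a spanning forest of $G$, directed toward its $k$ roots, and let $W$ be a nonempty set of these roots. Then $G$ has a tree $T$ rooted in $W$ with $\ind_T(W)\le\ind_{\mathcal F}(W)+k-1$.
\end{lemma}

\begin{proof}
Grow $T$ from the component of $\mathcal F$ containing some $r\in W$. While some root $y$ of $\mathcal F$ lies outside $T$, attach a shortest path of $G$ from $y$ to $T$. Then repeatedly attach any state outside $T$ whose arc in $\mathcal F$ leads into $T$, using that arc. When all the roots have been attached, $T$ spans $G$.

An arc of $T$ that enters $W$ and is not in $\mathcal F$ lies on one of the attached paths. If it is the last arc of its path, charge it to the starting root $y$. Otherwise charge it to the state of $W$ that it enters, which is a root attached along with this path. Each root other than $r$ is charged at most once, and $r$ is not charged.
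\end{proof}

\end{document}
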